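\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{\bf Persistent correlations of level velocities in totally
connected Neumann quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The high-energy level dynamics of totally connected Neumann graphs
with $n$ vertices and incommensurate, comparable bond lengths is
analysed rigorously. It is proved that the velocity autocorrelation
function $c(\x)$ does not approach the prediction of the Gaussian
Orthogonal Ensemble (GOE) as $n\to\infty$. Groups of order $n$
consecutive levels drift together over unfolded parameter distances
of order $\sqrt n$, and the drift carries a nonvanishing fraction of
the velocity variance. The moments of the rescaled velocity are of
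order $1+n^{p/2-2}$, and the generalized inverse participation ratios
are of order $n^{-\min(q-1,2)}$. Quantum ergodicity of these graphs
follows, with the optimal rate $1/n$.
\end{abstract}

\maketitle

The levels of a chaotic quantum system move when an external
parameter $X$ is varied. After unfolding, their motion is expected to
follow Random Matrix Theory (RMT). For the GOE the velocities are
Gaussian, those of different levels are uncorrelated, and the velocity
autocorrelation function $c(\x)$ tends to zero at large unfolded
parameter distance $\x$~\cite{Simons}. Quantum graphs, whose bond
lengths are natural parameters, are a standard testing ground for
these predictions~\cite{KS}.

Hul, \v Seba and Sirko~\cite{HSS} computed $c(\x)$ for totally
connected Neumann graphs with $n\le30$ vertices and found it above the
GOE curve for $n\ge7$. They suggested that the discrepancy survives
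for large $n$, connected it with localization, and fitted it with
coupled GOE matrices. Later numerical and experimental work compared
other vertex conditions~\cite{HS} and traced non-universal long-range
spectral fluctuations to orbits confined to single
bonds~\cite{Dietz}. A recent review is Ref.~\cite{Review}.

The wave functions of these graphs have also been studied.
Kaplan~\cite{Kaplan} predicted that single-bond orbits enhance the
Inverse Participation Ratio (IPR) by a factor of order $n$, assuming
that long-time fluctuations supply only a bounded factor. Schanz and
Kottos~\cite{SK} identified strong scars on triangles. Gnutzmann,
Keating and Piotet~\cite{GKP} predicted quantum ergodicity and its
rate from a saddle-point approximation. Rigorous results concern other
families, such as graphs without back-scattering~\cite{BrW}, locally
tree-like expanders~\cite{AISW} and stars~\cite{Stars}; see the
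survey~\cite{BGn}. The vertex matrix of a totally connected graph has
Cauchy tails. Its diagonal depends on its other entries, so the
delocalization theorems for L\'evy matrices~\cite{Levy} do not apply.

In this paper we prove that the departure from RMT persists for all
large $n$, and we find the velocity moments and the moments of the
bond intensities up to constant factors. To our knowledge neither the
departure, nor the order of the IPR, nor quantum ergodicity had been
proved for these graphs. The range of the collective drift and the
exponents of the higher moments appear to be new also as predictions.

The graph has $B=n(n-1)/2$ bonds $b=\{i,j\}$. Their lengths are
rationally independent, satisfy $1\le L_b\le\Gamma$ with $\Gamma$
fixed, and have sum $\mathcal L$. A real eigenfunction with wave number
$k$ has phases $\theta_b=kL_b$, vertex values $\phi_i$, and outgoing
derivatives $kJ_{ij}$, where
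$J_{ij}=(\phi_j-\phi_i\cos\theta_b)/\sin\theta_b$. The Neumann
conditions $\sum_jJ_{ij}=0$ read $H\phi=0$, with
\begin{equation}
H_{ii}=\sum_{j\ne i}\cot\theta_{ij},\qquad H_{ij}=-1/\sin\theta_{ij}.
\end{equation}
The intensity on a bond is
\begin{equation}\label{w}
w_b=\phi_i^2+J_{ij}^2=\phi_j^2+J_{ji}^2
=\frac{(\phi_i-\phi_j)^2}{4\sin^2(\theta_b/2)}
+\frac{(\phi_i+\phi_j)^2}{4\cos^2(\theta_b/2)}.
\end{equation}
We normalize $\sum_bw_b=1$ and put $W_i=\sum_jw_{ij}$ and
$I_q=\sum_bw_b^q$. The IPR of Ref.~\cite{HSS} is $I_2/2$.

As in Ref.~\cite{HSS}, the lengths are changed to $L_b+\sigma_bX$.
Here $\sum_b\sigma_b=0$ and $\sigma_b=\pm1$, except that one
$\sigma_b$ vanishes if $B$ is odd. The signs are otherwise arbitrary.
For the level $k_\nu$ we write $X=t/k_\nu$, and $\langle\cdot\rangle$
is the limiting average over all levels at fixed $t$ and $n$. The
velocity and the unfolded quantities are
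\begin{equation}\label{V}
V=\frac1k\frac{dk}{dX}=-\frac{\sigma\cdot w}{L\cdot w},\qquad
v=\frac{V}{\langle V^2\rangle^{1/2}},\qquad
\x=\frac{\mathcal L}{\pi}\langle V^2\rangle^{1/2}\,t,
\end{equation}
and $c(\x)=\langle v_\nu(0)v_\nu(\x)\rangle$.

Below, $n$ is sufficiently large. The letters $c,C$ without an
argument denote positive constants that may change from line to line.
They depend only on $\Gamma$ and on the order of the moment
considered. We write $f\asymp g$ for $cg\le f\le Cg$.

\medskip\noindent
{\bf Theorem.} {\it
(i) One has $\langle V^2\rangle\asymp1/n$, and
$\langle|v|^p\rangle\asymp1+n^{p/2-2}$ for every $p\ge2$.

(ii) There is $c_0=c_0(\Gamma)>0$ such that, for $1\le m\le c_0n$ and
$0<\x\le c_0\sqrt n$,
\begin{equation}\label{drift}
\Biggl\langle\biggl(\frac1{m\x}\sum_{i=0}^{m-1}
\int_0^{\x}v_{\nu+i}(y)\,dy\biggr)^2\Biggr\rangle\ge c_0 .
\end{equation}
In particular, in this range,
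\begin{equation}\label{plateau}
\frac2{\x^2}\int_0^{\x}(\x-y)\,c(y)\,dy\ge c_0 .
\end{equation}

(iii) One has $\langle I_q\rangle\asymp n^{-\min(q-1,2)}$ for every
$q>1$.}
\medskip

Since $|c(y)|\le1$, inequality (\ref{plateau}) and dominated
convergence show that no sequence of these graphs with $n\to\infty$
can have the GOE curve as its limit. The same holds for any other
curve that decays to zero. For $\x\to0$ the left side of
(\ref{drift}) would be $1/m$ in the GOE.

We start from the known description of spectral
averages~\cite{BG,BW,CdV}. Let $z_b=e^{i\theta_b}$, let $U(z)$ be the
bond scattering matrix~\cite{KS}, and let $\Sigma$ be the zero set of
$\det(1-U)$ on the torus of phases. The determinant is quadratic in
each $z_b$. Outside a set of dimension at most $B-2$, the eigenvalue is
simple and $\Sigma$ is smooth with normal $w$. The points $k_\nu L$
equidistribute on $\Sigma$ with respect to the normalized flux $\mu$
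of the vector $L$. Splitting the flux into components gives
\begin{equation}\label{BG}
\mu=\sum_b\frac{L_b}{\mathcal L}\,\Pb_b,\qquad
\Bigl\langle\frac{w_b}{L\cdot w}\,f\Bigr\rangle=\frac{\E_bf}{\mathcal L}.
\end{equation}
Under $\Pb_b$ the phases other than $\theta_b$ are independent and
uniform, and $z_b$ is either root of the determinant with probability
$1/2$. The measure $\mu_1=B^{-1}\sum_b\Pb_b$ is invariant under
permutations of the vertices, and
\begin{equation}\label{mu1}
\Pb_b=Bw_b\,\mu_1,\qquad \Gamma^{-1}\mu_1\le\mu\le\Gamma\mu_1 .
\end{equation}
The symbols $\Pb,\E$ without a subscript refer to independent uniform
phases on all bonds.

We call a bond {\it open} if $z_b=0$, which replaces it by two leads,
and {\it closed} if $|z_b|=1$. For a bounded analytic function of the
$z_b$, averaging over some phases is the same as opening those bonds,
as in Lloyd's model~\cite{Lloyd}. The determinant has no zeros in the
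open polydisc, so the power sums of its inverse roots in $z_b$ are
bounded analytic functions of the other variables. The averaged
distribution of the roots is therefore the sum of the harmonic
measures on the unit circle seen from the roots of the opened graph.

With all other bonds open the determinant is $1-r^2z_b^2$, where
$r=1-2/(n-1)$. Hence under $\Pb_b$ the phase $\theta_b$ has density
$(1+\chi)/2\pi$, with
\begin{equation}\label{chi}
\chi(\theta)=\frac{1-r^4}{|1-r^2e^{2i\theta}|^2}-1
=2\sum_{l\ge1}r^{2l}\cos2l\theta .
\end{equation}
This is the exact form of Kaplan's short-time envelope~\cite{Kaplan}.
From the series,
\begin{equation}\label{chib}
\beta:=\E\chi^2=\frac{2r^4}{1-r^4}\asymp n,\quad |\chi|\le Cn,\quad
|\chi'|\le Cn^2,\quad \E\chi'^2\le Cn^3 .
\end{equation}

The main difficulty is to bound the intensities from above without
losing any factor that grows with $n$. We state the estimate now and
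prove it after deriving the Theorem from it.

\medskip\noindent
{\bf Proposition.} {\it For $b=\{1,2\}$, every $p\ge2$ and $0<x\le1$,}
\begin{equation}\label{key}
\Pb_b(W_1>x)\le\frac{C}{(nx)^p}+\frac{C}{n^2x}.
\end{equation}

Integrating over $x\ge1/n$ gives, for every $s>0$,
\begin{equation}\label{Ws}
\E_bW_1^s\le Cn^{-\min(s,2)} .
\end{equation}

Let us consider first the distribution of velocities. For fixed $w$ and
a uniform permutation $\pi$ of the vertices, the sum
$\sum_{i<j}\sigma_{\pi(i)\pi(j)}w_{ij}$ has mean zero. Exchanging
$\pi(i)$ and $\pi(j)$ changes it by at most $2(W_i+W_j)$. Following
Maurey~\cite{Maurey}, we reveal the values $\pi(i)$ one at a time, here
in order of decreasing $W_i$. The martingale increments are then at
most $4W_i$. Azuma's inequality, followed by Jensen's inequality with
weights $W_i/2$, gives for $p\ge2$
\begin{equation}\label{Vup}
\langle|V|^p\rangle\le C\!\int\!\Bigl(\sum_iW_i^2\Bigr)^{p/2}d\mu_1
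\le C\!\int\!\sum_iW_i^{1+p/2}d\mu_1
=2C\,\E_bW_1^{p/2}\le Cn^{-\min(p/2,2)} .
\end{equation}

For the lower bound we introduce
\begin{equation}
h(\theta)=\sum_b\sigma_b\chi(\theta_b).
\end{equation}
Under each $\Pb_b$ all terms but one are independent and centered. By
(\ref{BG})--(\ref{chib}), with $\|\cdot\|_p$ the norm in $L^p(\mu)$,
\begin{equation}\label{Vh}
\|h\|_2\le\|h\|_4\le Cn^{3/2},\qquad
-\langle Vh\rangle=\frac\beta{\mathcal L}\sum_b\sigma_b^2\ge cn .
\end{equation}
Thus $\|V\|_2\ge cn^{-1/2}$, which proves (i) for $2\le p\le4$.

The higher moments come from the triangle scars of Ref.~\cite{SK}. Let
$\mathcal A$ be the event that some triangle $\Delta$ has total
intensity $w_\Delta\ge0.9$. We show that
\begin{equation}\label{scar}
\mu_1(\mathcal A)\ge cn^{-2}.
\end{equation}
Take $b=\{1,2\}$, the triangle $\Delta$ with vertices $1,2,j$, and
$\theta_{1j},\theta_{2j}\in[0,y]$, where $y=\varepsilon n^{-3/2}$. Let
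$\Theta$ be the sum of its three phases. Opening all other bonds leaves
a ring with $d=n-3$ leads at each vertex. Setting the trace of its
transfer matrix equal to $2$ gives the secular equation
\[
2\cos\Theta-2-3id\sin\Theta
-d^2\sum_{b'\in\Delta}\sin\theta_{b'}\sin(\Theta-\theta_{b'})
+id^3\prod_{b'\in\Delta}\sin\theta_{b'}=0 .
\]
On the complex circle $|\Theta|=10dy^2$ we have
$|3d\sin\Theta|\ge29d^2y^2$, while the other terms total at most
$12d^2y^2$. By Rouch\'e's theorem there is a root inside. Its harmonic
measure gives the real arc $|\Theta|\le30dy^2$ mass at least $c$. So
the event
$\Omega_j=\{\theta_{1j},\theta_{2j}\in[0,y],\,|\Theta|\le30dy^2\}$ has
$\Pb_b(\Omega_j)\ge cy^2$. On the other hand, by (\ref{mu1}),
\[
\Pb_b(\Omega_j,\,w_\Delta<0.9)\le10B\int_{\Omega_j}(1-w_\Delta)\,d\mu_1
=10\sum_{b'\notin\Delta}\Pb_{b'}(\Omega_j)\le Cn^3y^4 .
\]
For a small fixed $\varepsilon$ this is at most $\Pb_b(\Omega_j)/2$.
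Since $\Pb_b(\Omega_j\cap\Omega_l)\le y^4$ for $j\ne l$, we obtain
$\Pb_b(\mathcal A)\ge cny^2-n^2y^4$, and (\ref{scar}) follows.

On $\mathcal A$, a random permutation places $\Delta$ on three bonds
with nonzero signs with probability at least $1-3/B$. The sum of these
signs is odd. Averaging over the three rotations of $\Delta$ shows that
one of them has $|\sigma\cdot w|\ge w_\Delta/3-(1-w_\Delta)\ge1/5$.
Hence $\langle|V|^p\rangle\ge cn^{-2}$, which completes (i).

Let us turn now to the autocorrelation function. We show that $h$ is
almost conserved by the level dynamics, and then argue as in Mazur's
inequality~\cite{Mazur}. In the high-energy limit a level moves along
the curve $\Phi_t(\theta)=\theta+t\sigma+e(t)L$ on $\Sigma$. Here $e(t)$
is the change of its wave number, the levels are kept in order, and
$e'=V\circ\Phi_t$ almost everywhere. The next level is given by the
first-return map $\mathcal T$ of the flow in the direction $L$. Both
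maps preserve $\mu$, because translation and sliding along $L$ preserve
the flux.

Along $\Phi_t$ we have
$\dot h=\sum_b\sigma_b^2\chi'(\theta_b)+V\partial_Lh$, where
$\partial_Lh=\sum_b\sigma_bL_b\chi'(\theta_b)$ and $|V|\le1$. By
(\ref{chib}), $\|\dot h\|_2\le Cn^{5/2}$, so that
\begin{equation}\label{slow1}
\|h\circ\Phi_t-h\|_2\le Cn^{3/2}\,nt .
\end{equation}
The segments from $\theta$ to $\mathcal T\theta$ fill the torus, and
their mean duration is $\pi/\mathcal L$. Therefore
$\|h\circ\mathcal T-h\|_1\le(\pi/\mathcal L)\E|\partial_Lh|\le C\sqrt n$.
Summing this over $i\le m$ steps and using
$\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$, we get
\begin{equation}\label{slow2}
\|h\circ\mathcal T^i-h\|_2\le Cn^{3/2}(m/n)^{1/3}.
\end{equation}
Let $\bar V$ be the average of $V\circ\Phi_s\circ\mathcal T^i$ over
$0\le s\le t$ and $0\le i<m$. The invariance of $\mu$, the bounds
(\ref{slow1}), (\ref{slow2}) and $\|V\|_2\le Cn^{-1/2}$ give
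\[
|\langle\bar Vh\rangle-\langle Vh\rangle|
\le Cn\bigl[nt+(m/n)^{1/3}\bigr].
\]
By (\ref{V}) and (i), $nt\asymp\x/\sqrt n$. If $c_0$ is small,
(\ref{Vh}) thus yields $|\langle\bar Vh\rangle|\ge cn$. Consequently
$\|\bar V\|_2\ge cn^{-1/2}\ge c\|V\|_2$, which proves (ii).

Next we consider the participation ratios. By (\ref{mu1}),
$\langle I_q\rangle\asymp\E_bw_b^{q-1}$, so (\ref{Ws}) gives the upper
bound in (iii). The lower bound $cn^{-2}$ follows from (\ref{scar}).
The event $\mathcal E=\{|\sin\theta_b|\le1/n\}$ has
$\Pb_b(\mathcal E)\ge c$ by (\ref{chi}), while
$\mu_1(\mathcal E)\le1/n+1/B$. Hence
$\Pb_b(\mathcal E,\,w_b\le\varepsilon/n)\le
(B\varepsilon/n)\mu_1(\mathcal E)\le\varepsilon$. A small fixed
$\varepsilon$ gives $\E_bw_b^{q-1}\ge cn^{1-q}$, and (iii) is proved.

The bound (\ref{Vup}) used only that $\sigma$ is bounded and has sum
zero. An observable with bounded values $f_b$ on the bonds and zero
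mean has high-energy expectation $\sum_bf_bL_bw_b/(L\cdot w)$. Its
variance over the levels is therefore at most $C/n$, and by (i) this
order is attained for $f_b=\sigma_b/L_b$. This is asymptotic quantum
ergodicity in the sense of Ref.~\cite{GKP}, with the optimal rate.

\medskip
It remains to prove the Proposition. We first study the graph with
absorption $\eta$ at every vertex, through $R=(\eta+iH)^{-1}$. From now
on $\|\cdot\|$ is the Euclidean norm, $e_j$ are the coordinate vectors,
and $\re$ of a matrix is its Hermitian part. A bond contributes to
$iH$ the block
\[
\frac1{1-z^2}\begin{pmatrix}1+z^2&-2z\\-2z&1+z^2\end{pmatrix}.
\]
Its Hermitian part is positive for $|z|<1$ and zero for $|z|=1$. At
$z=0$ the block is the identity. Thus $R$ is bounded and analytic in
the polydisc, and $\re R=\eta R^*R$ when all bonds are closed.

Let us average over some bonds sharing a vertex $0$, and let
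$R^\circ=\E R$ be the resolvent with these bonds open. Write
$D=\re R^{-1}$, which does not depend on their phases, and let $D'$ be
the diagonal matrix counting these bonds at each vertex. Averaging the
identity $\re R=R^*DR$ gives
$\E(R-R^\circ)^*D(R-R^\circ)=R^{\circ*}D'R^\circ$. If $R^\circ f$
vanishes at $0$, it follows that
\begin{equation}\label{pyth}
\E\|Rf-R^\circ f\|^2\le\eta^{-1}\|R^\circ f\|^2 .
\end{equation}
The same proof works with extra absorption at some vertices, and also
with row and column $0$ of $H$ deleted.

\medskip\noindent
{\bf Lemma 1.} {\it There are absolute constants $\delta,\eta_0>0$ such
that, for $\eta_0\le\eta\le n$, with probability at least
$1-Ce^{-c\sqrt\eta}$ at least $\delta n$ vertices are {\rm good}, which
means that $\re R_{jj}\ge\delta/n$ and $|R_{jj}|\le1/(\delta n)$.}
\medskip

{\it Proof.} The idea is that in a nearly localized graph a new vertex
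would, through rare resonances, have a much larger mean response than
the old ones. This contradicts the symmetry between vertices.
Delocalization by resonances was developed for trees by Aizenman and
Warzel~\cite{AW}.

We choose a large constant $K$, and then $\eta_0$ large in terms of
$K$. Within this proof $c,C$ do not depend on $K$. Put
\[
\gamma=n/K,\qquad T=(\gamma\eta)^{-1/2},\qquad M_*=K^{-4}\sqrt{n/\eta}.
\]
For $0\le s\le s_*=\lfloor\sqrt\eta/(8K^3)\rfloor$, take the graph with
$n+s$ vertices and absorption $\eta-s\ge\eta/2$, and define
\[
g_j=\frac{\|Re_j\|}{|1+\gamma R_{jj}|}
=\|(R^{-1}+\gamma e_je_j^T)^{-1}e_j\|,\qquad M_s=\sum_jg_j .
\]
Since $\re R_{jj}=(\eta-s)\|Re_j\|^2$, we have $0<g_j\le T$. Graph
$s+1$ arises from graph $s$ by adding a vertex $0$. Opening the new
bonds gives back graph $s$ with the correct absorption. Fix the old
phases and write $M=M_s$. We claim that
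\begin{equation}\label{gain}
M\le M_*\quad\Longrightarrow\quad \E\hat g\ge10M/n,\qquad
\hat g:=\min(g_0,K^3M/n).
\end{equation}

Assume this for the moment, and let $\varepsilon=2K^3/\sqrt\eta$. By
(\ref{pyth}) and Markov's inequality, the new $g_j$ of the old vertices
sum to at most $(1+\varepsilon)M$, except with probability $K^{-3}$.
Outside this exception $M_{s+1}\le(1+\varepsilon)M+T$ and
$g_0/M_{s+1}\ge\hat g/(3M)$. The exception contributes at most $M/n$
to $\E\hat g$. For $M_*/2\le x\le M_*$ we have $T\le\varepsilon x$. The
symmetry between vertices now gives
\[
\Pb\bigl(M_{s+1}\le(1+2\varepsilon)x\bigr)
=(n+s+1)\,\E\Bigl[\frac{g_0}{M_{s+1}};\,M_{s+1}\le(1+2\varepsilon)x\Bigr]
\ge3\,\Pb(M_s\le x).
\]
As $(1+2\varepsilon)^{s_*}<2$, iteration yields
$\Pb(M_0\le M_*/2)\le3^{-s_*}$. If $M_0>M_*/2$, at least
$M_*/(4T)=K^{-9/2}n/4$ vertices have $g_j\ge M_*/(4n)$. They are good
for a suitable $\delta(K)$, because $\eta g_j^2\le\re R_{jj}$ and
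$\eta g_j^2\le1/(\gamma^2|R_{jj}|)$.

To prove (\ref{gain}), let $G$ be the resolvent of the new graph with
row and column $0$ of $H$ deleted. Put $z_j=z_{0j}$,
$\alpha_j=2z_j/(1-z_j^2)$ and $\eta'=\eta-s-1$. The Schur complement
formula gives $Re_0=(e_0+G\alpha)/Y$, where
\[
Y=\eta'+\sum_j\frac{1+z_j^2}{1-z_j^2}-\alpha^TG\alpha .
\]
By $\re R=R^*DR$, the real part of $Y$ is at least the number of open
bonds. When all bonds are closed,
\begin{equation}\label{g0}
g_0^2=\frac{1+\|G\alpha\|^2}{|Y+\gamma|^2}
=\frac{\re Y}{\eta'|Y+\gamma|^2}.
\end{equation}
The matrix $G$ depends only on the $z_j^2$. Given these, the $\alpha_j$
carry independent uniform signs. If $G^j$ denotes $G$ with bond $0j$
open, the rank-one formula reads
\begin{equation}\label{rank}
\alpha_jGe_j=\frac{2z_jG^je_j}{1-z_j^2r_j},\qquad r_j=1-2G^j_{jj},
\qquad 0\le1-|r_j|\le4\re G^j_{jj}.
\end{equation}
We close the new bonds in two groups. The first makes $\|G\alpha\|$ at
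least of order $M$, and the second produces the resonance.

Let $\lambda_j$ be the norm of the vector (\ref{rank}) when $0j$ is the
only closed new bond. The variables $\zeta_j=\min(\lambda_j^2/M^2,1)$
are independent. Let $\rho_j=\|Re_j\|$ in the old graph, and
$\vartheta=\min\{1,\max(4\eta\rho_j^2,\rho_j/M)\}$. With probability at
least $\vartheta/\pi$ we have $|1-z_j^2r_j|\le2\vartheta$, and then
$\lambda_j\ge\rho_j/\vartheta$. Hence
\[
\pi\,\E\zeta_j\ge\min\Bigl(1,\frac{\rho_j}M,\frac1{4\eta M^2}\Bigr)
\ge\frac{g_j^{\rm old}}M ,
\]
where we used $4\eta M_*T\le1$. Thus $\sum_j\E\zeta_j\ge1/\pi$. Let $I$
be a set of fewest old vertices with $\sum_I\E\zeta_j\ge1/7$. This sum
is at most $8/7$, and the complement $I'$ has at least $n/3$ elements.

Close the bonds to $I$ and keep those to $I'$ open. Denote the
resulting $G\alpha$ and $Y$ by $f^\circ$ and $Y^\circ$. The
Paley--Zygmund inequality gives $\sum_I\zeta_j\ge1/14$ with probability
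at least $1/32$. By (\ref{pyth}), given $z_j$, the event
$\|\alpha_jGe_j\|<\lambda_j/2$ has probability at most $C/\eta$. The
$\zeta_j$ of such vertices therefore have mean sum at most $C/\eta$. So
$\sum_I\|\alpha_jGe_j\|^2\ge cM^2$ with probability at least $c$.
Paley--Zygmund applied to the signs then gives $\|f^\circ\|\ge cM$ with
probability at least $c$.

For $y>0$, the quantity $\re[Y^\circ/(Y^\circ+y)]$ is nonnegative, and
it is at least $1/2$ if $|Y^\circ|\ge y$. Its mean, obtained by opening
all new bonds, is at most $3n/y$. Consequently, with probability at
least $c$,
\begin{equation}\label{half}
\|f^\circ\|\ge cM,\qquad n/3\le\re Y^\circ\le|Y^\circ|\le Cn .
\end{equation}
Then also $\|f^\circ\|^2\le\re Y^\circ/\eta'\le Cn/\eta$.

Fix phases satisfying (\ref{half}) and close the bonds to $I'$. It
suffices to prove $\E\hat g\ge c(\ln K)M/n$ for the average over these
last phases. This is clear if $\Pb(g_0>K^3M/n)\ge K^{-2}$. Otherwise
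$g_0\le T$ and $M\le M_*$ give $\eta\,\E g_0^2\le2/(Kn)$. For
$\gamma\le y\le n$, by (\ref{half}) and (\ref{g0}),
\[
\frac cn\le\re\frac1{Y^\circ+y}=\E\re\frac1{Y+y}
\le\eta\,\E g_0^2+\E\frac{y}{|Y+\gamma|^2+(y-\gamma)^2}.
\]
Integration against $dy/y$ gives, for large $K$,
\begin{equation}\label{log}
\E\,|Y+\gamma|^{-1}\ge c(\ln K)/n .
\end{equation}

We must still show that $G\alpha$ is not small at the resonances. Split
$\alpha=\alpha_I+\alpha_{I'}$ and put
$Y_\times=\sum_{j\in I'}\alpha_j(G\alpha_I)_j$. Formula (\ref{rank}) and
$|1-z_j^2r_j|\ge|\arg(z_j^2r_j)|/\pi$ imply
\[
\E\min\bigl(|\alpha_j(G\alpha_I)_j|^2/\gamma^2,1\bigr)
\le C\,\E|(G^j\alpha_I)_j|/\gamma\le C\,\E|(G\alpha_I)_j|/\gamma ,
\]
the last step because $G^j$ is the mean of $G$ over $z_j$. Chebyshev's
inequality for the signs, followed by (\ref{pyth}), gives
\[
\Pb(|Y_\times|>\gamma/4)\le C\sqrt n\,\|f^\circ\|/\gamma
\le CK/\sqrt\eta .
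\]
Also $\Pb(\|G\alpha_I\|<\|f^\circ\|/2)\le C/\eta$ by (\ref{pyth}). For
$\eta\ge\eta_0$ these two events together have probability at most
$1/K$, so they contribute at most $1/n$ to (\ref{log}).

Both events are invariant under $z_{I'}\to-z_{I'}$. This map changes
$Y$ by $4Y_\times$, so outside the two events it changes $|Y+\gamma|$
by at most a factor $2$. For at least one of the two configurations
that it exchanges, $\|G\alpha\|\ge\|G\alpha_I\|\ge cM$. For that
configuration $\hat g\ge cM/|Y+\gamma|$. Thus (\ref{log}) gives
$\E\hat g\ge c(\ln K)M/n$, and a large $K$ yields (\ref{gain}).
\hfill$\square$

\medskip
We next pass from many vertices to every vertex. For a set $S$ of
vertices let $P_S^\perp$ be the projection on the remaining
coordinates. Let $\Lambda_S$ be the smallest number such that
\begin{equation}\label{Lam}
\max_{u\in S}|\phi_u|\le\Lambda_S\,n^{-1/2}
\bigl(\|\phi\|+\|P_S^\perp H\phi\|\bigr)
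\quad\text{for all }\phi\in\mathbb C^n .
\end{equation}
It increases with $S$ and does not depend on the phases of bonds with
both ends in $S$.

\medskip\noindent
{\bf Lemma 2.} {\it For $\ell\ge C|S|$ one has
$\Pb(\Lambda_S>C\ell^5)\le Ce^{-c\ell}$. In particular
$\E\Lambda_S^p\le C|S|^{5p}$ for every $p\ge1$.}
\medskip

{\it Proof.} As $\Lambda_S\le\sqrt n$, we may assume that
$\eta:=\ell^7\le n$. Let $H^S$ be $H$ with the rows and columns in $S$
deleted, $R^S=(\eta+iH^S)^{-1}$, and
$a_u=(1/\sin\theta_{uj})_{j\notin S}$. For every $\phi$,
\begin{equation}\label{dir}
i\sum_{u\in S}\phi_uR^Sa_u=P_S^\perp\phi-R^SP_S^\perp(\eta+iH)\phi .
\end{equation}
The right side has norm at most $2\|\phi\|+\|P_S^\perp H\phi\|$. Fix
$u\in S$, and let $\Pi$ project on the orthogonal complement of the
vectors $R^Sa_{u'}$, $u'\in S\setminus\{u\}$. As in the geometric method
of Ref.~\cite{RVdel}, it is enough to show that, except with
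probability $Ce^{-c\ell}$,
\begin{equation}\label{dist}
\|\Pi R^Sa_u\|\ge c\,\ell^{-1}\sqrt{n/\eta}.
\end{equation}

Call a phase small if $|\sin\theta|\le\sin(\pi\ell/2n)$, an event of
probability $\ell/n$. We generate the phases in two stages. First we
sample $\tilde\theta$ conditioned on no $\tilde\theta_{uj}$,
$j\notin S$, being small. Then we put each $j\notin S$ independently in
a set $F$ with probability $\ell/n$, and resample $\theta_{uj}$ as a
uniform small phase for $j\in F$. The law of $\tilde\theta$ has density
at most $e^{2\ell}$. So, except with probability $Ce^{-c\ell}$, the
conclusion of Lemma 1 holds for its resolvent $\tilde R$.

Call a pair $j\ne l$ bad if one of its vertices is good and
$|\tilde R_{jl}|>1/(\ell^2n)$. A good vertex has
$\sum_l|\tilde R_{jl}|^2\le1/(\delta n\eta)$, so there are at most
$\ell^4n^2/(\delta\eta)\le(n/\ell)^2$ bad pairs. The probability that
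$F$ contains $m$ disjoint bad pairs is therefore at most $1/m!$. Let
$F_0$ be the set of vertices of a maximal disjoint family of bad pairs
in $F$, and $F_1$ the set of good vertices in $F\setminus F_0$. With
Chernoff's bound we get, except with probability $Ce^{-c\ell}$,
\[
|F|\le2\ell,\qquad |F_0|\le\delta\ell/25,\qquad
|F_1|\ge\delta\ell/4-\delta\ell/25 .
\]

Consider the vectors $\psi=\tilde Rx$, with $x$ supported on $F_1$,
that vanish on $S\cup F_0$. For $|S|\le\delta\ell/50$ they form a space
of dimension at least $|S|+\delta\ell/8$. Since $F\setminus F_0$
contains no bad pair,
\[
\|\psi\|^2=\eta^{-1}x^*(\re\tilde R)x\ge\frac{c\|x\|^2}{n\eta},\qquad
\|\psi|_F\|\le\frac{C\|x\|}n .
\]
The vector $(\eta+iH^S)\psi$ is supported on $F$, with entries
$x_j+i(\cot\theta_{uj}-\cot\tilde\theta_{uj})\psi_j$. On $F$ we have
$|\sin\theta_{uj}|\le\min(2\ell/n,|\sin\tilde\theta_{uj}|)$. For the
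matrix $A=R^S\operatorname{diag}(|a_{uj}|)$ this gives
\[
\|A^{-1}\psi\|\le2\ell\|x\|/n+2\|\psi|_F\|
\le C\ell\sqrt{\eta/n}\,\|\psi\| .
\]
Hence $\Pi A$ has at least $\delta\ell/8$ singular values above
$c\ell^{-1}\sqrt{n/\eta}$.

Finally, $R^Sa_u=A\epsilon$, where the signs $\epsilon_j$ of
$\sin\theta_{uj}$ are uniform and independent of each other and of
$\Pi$ and $A$. For an orthogonal projection $P$ of rank $m$, the
Hanson--Wright inequality~\cite{RVHW} gives
$\Pb(\|P\epsilon\|^2\le m/2)\le2e^{-cm}$. Applying it to the span of
the corresponding right singular vectors proves (\ref{dist}).
\hfill$\square$

\medskip
{\it Proof of the Proposition.} Put $y_0=1/(100n)$. Let $Z$ consist of
$1,2$ and all vertices that can be reached from them along bonds
$b'\ne b$ with $|\sin\theta_{b'}|\le y_0$. Let $y_*$ be the largest
$y\le y_0$ for which $b$ and the other bonds inside $Z$ with
$|\sin\theta|<y$ form a forest. Then, for $y<y_0$,
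\begin{equation}\label{cluster}
\Pb_b(|Z|=\kappa)\le C10^{-\kappa},\qquad
\Pb_b(|Z|=\kappa,\ y_*\le y)\le C10^{-\kappa}ny^2 .
\end{equation}
Indeed, $\Pb(|\sin\theta|\le y)\le y$. Counting spanning trees that
contain $b$ bounds the first probability by
$\binom n{\kappa-2}\kappa^{\kappa-2}y_0^{\kappa-2}$. In the second event
there is a connected spanning subgraph with $\kappa$ bonds, including
$b$, in which two bonds other than $b$ have $|\sin\theta|\le y$ and the
other $\kappa-3$ have $|\sin\theta|\le y_0$. This gives the bound
$\binom n{\kappa-2}\kappa^{\kappa+2}y_0^{\kappa-3}y^2$.

We condition on $Z$, with $|Z|=\kappa$, and on the phases of the bonds
$b'\ne b$ inside it. The bonds leaving $Z$ are then conditioned on
$|\sin\theta|>y_0$. The law of the phases not inside $Z$ thus has
density at most $(1-y_0)^{-\kappa n}\le2^\kappa$. Call a function of
these phases {\it tame} if, under the uniform law, each of its moments
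is bounded by a polynomial in $\kappa$, uniformly in $n$. Sums and
products of tame functions are tame. By Lemma 2, so are $\Lambda_Z$ and
$Q=n^{-1}\sum_j\Lambda_{Z\cup\{j\}}^4$. The eigenfunction satisfies
$\sum_j\phi_j^4\le Q\|\phi\|^4/n$, and in particular $Q\ge1$.

We first bound $\|\phi\|$. For an integer $1\le d\le n$ let
$\omega_{ij}$ be $1$ or $-1$ if $\theta_{ij}$ is within $d/n$ of $0$ or
of $\pi$, respectively, and let it be $0$ otherwise. The form
$N_d(\psi)=\sum_{\{i,j\}\ne b}\omega_{ij}^2(\psi_i-\omega_{ij}\psi_j)^2$
has unconditional mean at least $d\|\psi\|^2/2$. At a pair of sign
vectors, the associated bilinear form is a sum of independent terms
bounded by $4$, with total variance at most $6nd$. We apply Bernstein's
inequality and a union bound over $d$ and the $4^n$ pairs. By
bilinearity, outside an event of unconditional probability $e^{-n}$,
\[
N_d(\psi)\ge d\|\psi\|^2/2-Cn\sqrt d
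\quad\text{for all $d$ and all }\psi\in[-1,1]^n .
\]
Let $\tau^2=2Q\|\phi\|^2/n$, and let $\psi$ be $\phi/\tau$ with its
entries clipped to $[-1,1]$. The fourth-moment bound gives
$\|\psi\|^2\ge n/(4Q)$. Clipping does not increase
$|\phi_i\pm\phi_j|$. For $d=\lceil CQ^2\rceil\le n$, formula (\ref{w})
therefore gives
\[
1=\sum_{b'}w_{b'}\ge(n/d)^2\tau^2N_d(\psi)\ge n^2\|\phi\|^2/(8d).
\]
For $d>n$ we use instead $1\ge(n-1)\|\phi\|^2/2$, which also follows
from (\ref{w}). In both cases
\begin{equation}\label{norm}
\|\phi\|\le CQ/n .
\end{equation}

Next we bound the total current leaving $Z$ at $u\in Z$. We now use
$R^Z$ with $\eta=1$. By (\ref{dir}),
\begin{equation}\label{ext}
\sum_{j\notin Z}J_{uj}=(R^Za_u)^TP_Z^\perp\phi
+i\sum_{u'\in Z}\phi_{u'}\,a_u^TR^Za_{u'}
-\phi_u\sum_{j\notin Z}a_{uj}\cos\theta_{uj}.
\end{equation}
We may set $a_{uj}=0$ where $|\sin\theta_{uj}|\le y_0$, which changes
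nothing under our conditioning. Then the following quantities are tame:
\begin{equation}\label{tame}
\frac1n\sum_ja_{uj}\cos\theta_{uj},\quad
\frac{\|R^Za_u\|^2}{n},\quad \frac{a_u^TR^Za_{u'}}n,\quad
\frac1{n^2}\sum_ja_{uj}^2\Lambda_{Z\cup\{j\}}^2 .
\end{equation}
To see this, note that under the uniform law the $a_{uj}$ are
independent, with $|a_{uj}|\le100n$ and $\E a_{uj}^2\le Cn$. Rosenthal's
inequality treats the first quantity, whose terms are centered, and
gives $\E\|a_u\|^{2p}\le Cn^{2p}$. Applying (\ref{Lam}) to $R^Zf$,
extended by zero, gives $\|R^Ze_l\|\le2\Lambda_{Z\cup\{l\}}/\sqrt n$ by
duality. The vector $\psi=R^Ze_l$ satisfies $H\psi=i\psi$ outside
$Z\cup\{l\}$, so a second application gives
$|R^Z_{jl}|\le4\Lambda_{Z\cup\{j,l\}}^2/n$.

Now expand an even absolute moment of one of the other three
quantities. Since $R^Z$ does not depend on the signs of the $a_{uj}$,
only terms in which each $a_{uj}$ has an even power survive. In each
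term we replace every $\Lambda$ by $\Lambda_S$, where $S$ consists of
$Z$ and the indices that occur. This $\Lambda_S$ is independent of the
factors $a_{uj}$ in the term, and its moments are bounded by Lemma 2.
The remaining products of $2p$ such factors sum to at most
$C(\|a_u\|^2+\|a_{u'}\|^2)^p$. This proves that the quantities
(\ref{tame}) are tame.

We also have $w_{uj}\le2(\phi_u^2+\phi_j^2)a_{uj}^2$ for $j\notin Z$.
Together with (\ref{Lam}) and (\ref{norm})--(\ref{tame}), this gives a
tame $\Xi\ge1$ such that, for all $u\in Z$,
\[
|\phi_u|\le\Xi n^{-3/2},\qquad
\Bigl|\sum_{j\notin Z}J_{uj}\Bigr|\le\Xi n^{-1/2},\qquad
\sum_{j\notin Z}w_{uj}\le\Xi/n .
\]
A bond inside $Z$ that is not in the forest at level $y_*$ has
$|J|\le2\Xi n^{-3/2}/y_*$. On the forest we use current conservation,
proceeding from the leaves, with $|J_{ij}|\le|J_{ji}|+|\phi_j|$ from
(\ref{w}). It follows that every bond inside $Z$, including $b$, has
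$|J|\le C\kappa^2\Xi n^{-3/2}/y_*$. Therefore
$W_1\le C\kappa^5\Xi^2/(n^3y_*^2)$.

Apart from the event of probability $e^{-n}$, Markov's inequality and
the density bound $2^\kappa$ show that the conditional probability of
$W_1>x$ is at most $C3^\kappa\min\{1,(n^3y_*^2x)^{-p}\}$. We average this
using (\ref{cluster}). The case $y_*=y_0$ gives $C(nx)^{-p}$. The case
$y_*<y_0$ gives $C/(n^2x)$, which also absorbs $e^{-n}$. This proves
(\ref{key}), and with it the Theorem. \hfill$\square$

\medskip
In summary, the departure of $c(\x)$ from RMT observed in
Ref.~\cite{HSS} is not a finite-size effect. The single-bond envelopes
define a slowly varying quantity $h$ that drives of order $n$ levels
together, and the total velocity variance is only a bounded multiple of
the variance of this drift. The mean IPR is of order $1/n$, but by
Lemma 2 the vertex values are spread over a number of vertices of order
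$n$. The effect therefore does not require the graph to break up into
small subgraphs. Triangle scars control $\langle I_q\rangle$ for $q>3$
and make the moments of $v$ above the fourth diverge with $n$. They
involve a fraction of order $n^{-2}$ of the levels, so this is
compatible with the Gaussian center of $P(v)$ seen numerically.

Some questions remain open. We assumed a bounded ratio of bond
lengths, whereas Ref.~\cite{HSS} drew them from $(0,1]$ with a small
cutoff, and we did not treat curvatures or avoided crossings. We have
also not shown that $c(\x)$ converges as $n\to\infty$. For randomly
chosen signs, real Gaussian amplitudes under a slowly varying envelope
would assign one third of the velocity variance to the drift. This
suggests the limit $\frac13+\frac23c_{\rm GOE}(\sqrt{2/3}\,\x)$, which
we state only as a conjecture.

\end{document}
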